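# Kruzhkov's inequalities suffice for anisotropic degenerate parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf, Kunzinger and Mitrović proved well-posedness for anisotropic degenerate parabolic equations on compact Riemannian manifolds under a geometry compatibility condition. Like the Euclidean theory of Chen and Perthame, their uniqueness theorem requires that the solution satisfy an $L^2$ regularity condition, a chain rule, and entropy inequalities containing a parabolic dissipation term. We prove that all three requirements follow from the plain Kruzhkov inequalities for real-analytic coefficients, for smooth coefficients satisfying a generic rank condition, and for arbitrary $x$-independent coefficients on $\mathbb R^d$. In these cases bounded Kruzhkov solutions are unique with no regularity assumption. For general coefficients we also replace geometry compatibility by a necessary and sufficient condition, and prove $L^1$ contraction.

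## 1. Introduction and results

Let $(M,g)$ be a smooth $d$-dimensional Riemannian manifold without boundary. Let $0<T\le\infty$ and $M_T=(0,T)\times M$. We study

$$\partial_tu+\operatorname{div}F(x,u)=\operatorname{div}\big(a(x,u)\nabla u\big),\qquad a=\sum_{k=1}^m\sigma_k\otimes\sigma_k,\tag{1}$$

where $F(\cdot,\xi)$ and $\sigma_k(\cdot,\xi)$ are vector fields. Our standing hypothesis is the following.

**(H)** $F$ is locally Lipschitz on $M\times\mathbb R$ and $\nabla_xF$ is continuous. Each $\sigma_k$ is measurable and $C^2$ in $x$, and $\sigma_k,\nabla_x\sigma_k,\nabla_x^2\sigma_k$ are locally bounded.

Put
$$c=\operatorname{div}_xF,\quad X_k=\sigma_k\cdot\nabla_x,\quad L=\operatorname{div}_x(a\nabla_x),\quad \mathcal T=\partial_t+F_\xi\cdot\nabla_x+L .$$

We call $u\in L^\infty(M_T)$ a **Kruzhkov solution** if, for all $\ell\in\mathbb R$ and $0\le\phi\in C_c^\infty(M_T)$,

$$\int_{M_T}\operatorname{sgn}(u-\ell)\Big(\int_\ell^u\mathcal T\phi\,d\xi-c(x,\ell)\phi\Big)\ge0.\tag{K}$$

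For $\psi\in C(\mathbb R)$ define the distributions
$$w_k^\psi=\operatorname{div}\int_0^u\psi\sigma_k\,d\xi-\int_0^u\psi\operatorname{div}_x\sigma_k\,d\xi,\qquad w=(w^1_1,\dots,w^1_m).$$
Formally $w_k=\sigma_k(x,u)\cdot\nabla u$. A Kruzhkov solution is an **entropy solution** if it has three further properties:

- **(E1)** $w\in L^2_{\rm loc}(M_T)$.
- **(E2)** $w^\psi=\psi(u)w$ for all $\psi$ (the chain rule).
- **(E3)** For all convex $S\in C^2$ and all $\phi$ as above,
$$\int_{M_T}\Big(\int_0^u(S'\mathcal T\phi-S''c\,\phi)\,d\xi-S'(0)c(x,0)\phi\Big)\ge\int_{M_T}S''(u)|w|^2\phi .$$

Condition (K) is equivalent to (E3) with right-hand side $0$. Initial data are attained as an essential limit in $L^1_{\rm loc}(M)$ as $t\downarrow0$.

### Previous results

Inequalities of type (K) go back to Vol'pert and Hudjaev [VH], who worked with $BV$ solutions, and to Kruzhkov [Kr] for $a=0$. For isotropic diffusion, Carrillo [Ca] proved uniqueness by recovering the dissipation term from an assumed $L^2$ gradient bound.

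For anisotropic diffusion on $\mathbb R^d$, Chen and Perthame [CP] introduced (E1)–(E3) and proved well-posedness. Chen and Karlsen [CK] allowed the diffusion to depend on $(t,x)$. Later work on renormalized solutions, stochastic forcing and continuous fluxes [BK, DHV, GH, Pa] keeps these conditions in the definition. See also [FG] on the need to postulate a chain rule in the anisotropic case. To my knowledge, uniqueness under (K) alone was not known for general anisotropic diffusion, even with smooth $x$-independent coefficients.

On manifolds, the case $a=0$ is treated in [BL, LM]. Graf, Kunzinger and Mitrović [GKM] consider, on compact $M$,
$$\partial_tu+\operatorname{div}\mathfrak f(x,u)=\operatorname{div}\operatorname{div}A(x,u),\qquad A_\xi=\sigma^\top\sigma,\quad \mathfrak f\in C^1,\quad\sigma\in C^2 .$$
This is (1) with $F=\mathfrak f-(\operatorname{div}_xA)^\sharp$ and $\sigma_k=\sigma^\top E_k$, where the $E_k$ are smooth vector fields with $\sum E_k\otimes E_k=g^{-1}$. Hypothesis (H) holds. Conditions (E1)–(E3) do not depend on the choice of the $E_k$, and locally one may take an orthonormal frame. They prove existence and uniqueness of entropy solutions with values in $[0,1]$ under the *geometry compatibility condition* $c\equiv0$.

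### New results

**Theorem 1.** *Assume (H) and one of the following conditions, where $N\subset\mathbb R$ is a closed set of measure zero.*

- **(A)** *$M$ is $\mathbb R^d$ or a flat torus, and $F,\sigma_k$ do not depend on $x$.*
- **(B)** *$F$ and the $\sigma_k$ are real-analytic on $M\times(\mathbb R\setminus N)$, for some analytic atlas of $M$.*
- **(C)** *$F$ and the $\sigma_k$ are smooth on $M\times(\mathbb R\setminus N)$, and the Lie algebra generated by*
$$\partial_t+F_\xi\cdot\nabla_x,\quad X_1,\dots,X_m,\quad\partial_\xi$$
*has locally constant rank on $\{\xi\notin N,\ a\ne0\}$.*

*Then every Kruzhkov solution satisfies (E1), (E2) and (E3).*

Case (A) is the full setting of [CP]: $F$ is locally Lipschitz and $a\ge0$ is merely measurable and locally bounded. Case (B) allows piecewise analytic dependence on $u$, including intervals on which the diffusion vanishes.

Case (C) holds for a generic smooth $\sigma_1$, whatever the other smooth coefficients are. Indeed, the algebra contains every $\partial_\xi^j\sigma_1\cdot\nabla_x$. The $d\times(2d+1)$ matrices of rank less than $d$ have codimension $d+2$. So by Thom's transversality theorem, the fields with $0\le j\le2d$ generically span $TM$ at every $(x,\xi)$.

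**Theorem 2.** *Assume (H).*

*(a) Suppose that $M$ is compact or that (A) holds. Then entropy solutions $u,v$ with data $u_0,v_0$ satisfy, for a.e. $t$,*
$$\int_M(u(t)-v(t))^+\le\int_M(u_0-v_0)^+ .$$

*(b) Let $M$ be compact. An entropy solution with values in $[0,1]$ exists for every measurable $u_0:M\to[0,1]$ if and only if*
$$c(\cdot,0)\le0\le c(\cdot,1).\tag{2}$$

Theorem 2 contains the existence and uniqueness theorem of [GKM]. When $c=0$, their global bound $w\in L^2(M_T)$ follows from (E3) with $S=u^2/2$. The two theorems together give:

**Corollary.** *Assume (H). Suppose that (A) holds, or that $M$ is compact and (B) or (C) holds. Then Kruzhkov solutions are determined by their initial data and satisfy the $L^1$ contraction and comparison principles. If $M$ is compact and (2) holds, every measurable $u_0:M\to[0,1]$ has exactly one Kruzhkov solution.*

Theorem 1 is the main contribution. Theorem 2 adapts established methods [Kr, Di, CP, CK]. I do not know whether Theorem 1 holds under (H) alone.

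The proof of Theorem 1 rests on one principle. If an *indicator function* solves a linear degenerate parabolic equation whose source is the divergence of a measure, then that measure dominates its derivatives in the diffusion directions. We apply this twice to the subgraph of $u$. The first application gives regularity. The second, with a modified operator, gives the chain rule and the sharp dissipation.

## 2. Kinetic formulation

Let $u$ be a Kruzhkov solution. Put $\chi=\mathbf 1_{\{\xi<u\}}$ and $\nu=-\partial_\xi\chi=\delta(\xi-u)$. The left side of

$$\int_{M_T}\Big(\int_\ell^u\mathcal T\phi\,d\xi-c(x,\ell)\phi\Big)=0\tag{3}$$

does not depend on $\ell$. So (3) follows from (K) with $\pm\ell>\|u\|_\infty$.

Half the left side of (K) defines a Radon measure $q_\ell\ge0$ on $M_T$, which vanishes for $|\ell|>\|u\|_\infty$. By (3), for all but countably many $\ell$, and for all $\ell$ if $c=0$,

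$$\int\phi\,dq_\ell=\int_{M_T}\Big(\int_\ell^\infty\chi\,\mathcal T\phi\,d\xi-(c\chi)|_{\xi=\ell}\,\phi\Big).\tag{4}$$

Set $q=q_\xi\,d\xi$. Differentiating (4) in $\ell$ gives

$$\int\chi\,(\mathcal T-c\,\partial_\xi)\varphi=\int\partial_\xi\varphi\,dq,\qquad\varphi\in C_c^\infty(M_T\times\mathbb R).\tag{5}$$

Conversely, suppose (5) holds with some $q\ge0$ vanishing for large $|\xi|$. Then (3) holds, and (K) holds for a.e. $\ell$. Averaging one-sided limits gives (K) for all $\ell$. Moreover, the left side of (E3) equals $\int S''(\xi)\phi\,dq$.

Write $X\chi=(X_k\chi)_k$, where $X_k\chi=\operatorname{div}_x(\sigma_k\chi)-\chi\operatorname{div}_x\sigma_k$. Consider the distributional inequality

$$q-2p\cdot X\chi+|p|^2\nu\ge0\qquad\text{for all }p\in\mathbb R^m.\tag{D}$$

It implies that $X\chi$ is a Radon measure. Whenever $X\chi$ is a Radon measure, we write
$$q=\theta\mu,\qquad X\chi=v\mu,\qquad\nu=\gamma\mu,\qquad\text{where }\mu=q+|X\chi|+\nu .$$
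Then (D) is equivalent to

$$|v|^2\le\theta\gamma\quad\mu\text{-a.e.}\tag{6}$$

In turn, (6) says that $X\chi=w\nu$ for some density $w$ with $|w|^2\nu\le q$. Since $\int\psi\,X_k\chi\,d\xi=w_k^\psi$ for $\psi\in C_c(\mathbb R)$, we conclude:

> A Kruzhkov solution is an entropy solution if and only if (D) holds.

Condition (D) is local, and it extends across certain closed sets.

**Lemma 3.** *Let $O\subset M_T\times\mathbb R$ be open and let $f\ge0$ be Lipschitz on $O$. Suppose that $|X_kf|\le Cf$ a.e. for each $k$, and that $a=0$ a.e. on $\{f=0\}$. If (D) holds on $\{f>0\}$, then it holds on $O$.*

*Proof.* Let $\eta_\varepsilon=\eta(f/\varepsilon)$, where $\eta$ is smooth and nondecreasing, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Lipschitz test functions are admissible in (D) by mollification. So for $0\le\varphi\in C_c^\infty(O)$,
$$\int\varphi\,d(q+|p|^2\nu)\ge\int\varphi\eta_\varepsilon\,d(q+|p|^2\nu)\ge-2\sum_kp_k\int\chi\operatorname{div}_x(\varphi\eta_\varepsilon\sigma_k).$$
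The functions $X_k\eta_\varepsilon$ are uniformly bounded and supported in $\{\varepsilon\le f\le2\varepsilon\}$. Both $\sigma_k$ and $\operatorname{div}_x\sigma_k$ vanish a.e. on $\{f=0\}$. Hence $\operatorname{div}_x(\varphi\eta_\varepsilon\sigma_k)\to\operatorname{div}_x(\varphi\sigma_k)$ in $L^1$. ∎

For Sections 3 and 4, fix a smooth $\Phi:\mathbb R\to[0,1]$ with $\Phi=0$ on $(-\infty,\frac14]$ and $\Phi=1$ on $[\frac34,\infty)$.

## 3. Proof of Theorem 1 in cases (B) and (C)

We use the Kusuoka–Stroock gradient bounds in the form proved by Kusuoka [Ku]. They are also stated in [CLL, §4].

**Gradient bounds.** Let $V_0,\dots,V_l$ be $C_b^\infty$ vector fields on $\mathbb R^n$. Let $\mathcal B$ consist of $V_1,\dots,V_l$ and all iterated brackets of length at least two of $V_0,\dots,V_l$. Suppose that every element of $\mathcal B$ is a $C_b^\infty$-linear combination of a fixed finite subset of $\mathcal B$. Let $e^{s\mathcal A}$ be the diffusion semigroup of $\mathcal A=V_0+\sum_{k\ge1}V_k^2$. Then

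$$\|V_ke^{s\mathcal A}f\|_p+\|e^{s\mathcal A}V_kf\|_p\le Cs^{-1/2}\|f\|_p,\qquad\|e^{s\mathcal A}f\|_p\le C\|f\|_p\tag{7}$$

for $k\ge1$, $f\in C_c^\infty$, $0<s\le1$ and $1\le p\le\infty$.

The adjoint semigroup preserves smoothness. So $e^{s\mathcal A}$ acts on compactly supported distributions, and these satisfy $e^{s\mathcal A}f-f=\int_0^se^{r\mathcal A}\mathcal Af\,dr$. By mollification, (7) extends to compactly supported bounded functions ($p=\infty$) and measures ($p=1$).

**Lemma 4.** *Let $U\subset\mathbb R^n$ be open, with coordinates $(t,y,y')$. Let $Z_0-\partial_t,Z_1,\dots,Z_l$ be smooth vector fields tangent to the $y$-directions. Suppose that $Z_1,\dots,Z_l$ and the iterated brackets of length at least two of $Z_0,\dots,Z_l$ span the $y$-directions at every point. Let $\chi:U\to\{0,1\}$ be measurable and satisfy*
$$Z_0\chi-\sum_{k\ge1}Z_k^2\chi=\sum_{k\ge1}Z_ke_k$$
*with Radon measures $e_k$. Then $Z\chi=(Z_k\chi)_{k\ge1}$ is a Radon measure. For each open $U'\Subset U$ there is $C$ such that $|Z\chi|\le C|e|$ as measures on $U'$.*

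*Proof.* Choose $\zeta\in C_c^\infty(U)$ equal to $1$ on an open set $U''\supset\overline{U'}$. Choose a smooth $\zeta'$ equal to $0$ on $U'$ and to $1$ outside a compact subset of $U''$. Let $V_0=-\partial_t-\zeta(Z_0-\partial_t)$, and let the remaining $V$'s be the fields $\zeta Z_k$ and $\zeta'\partial_{y_i}$.

All elements of $\mathcal B$ are tangent to the $y$-directions. By compactness and a partition of unity, each $\partial_{y_i}$ is a $C_b^\infty$-linear combination of finitely many of them. So (7) holds, and $\mathcal A=\sum Z_k^2-Z_0$ on $U'$.

Take $\phi\in C_c^\infty(U')$ with $0\le\phi\le1$, and let $O$ be the interior of $\{\phi=1\}$. Put $f=\phi\chi$ and $f_s=e^{s\mathcal A}f$. Suppose that
$$\mathcal Af=m_0+\sum_{k\ge1}Z_km_k$$
with measures $m_k$ compactly supported in $U'$. By (7),
$$\|f_s-f\|_1\le C\Big(s\|m_0\|+\sqrt s\sum_{k\ge1}\|m_k\|\Big).$$
On $O$ we have $f\in\{0,1\}$, and hence $|\Phi'(f_s)|\le C|f_s-f|$. By (7) again,
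$$|Z\Phi(f_s)|\le Cs^{-1/2}|f_s-f|\quad\text{on }O.$$
Since $\Phi(f_s)\to\chi$ in $L^1(O)$ as $s\to0$, we obtain

$$|Z\chi|(O)\le C\sum_{k\ge1}\|m_k\|,\tag{8}$$

with $C$ independent of $\phi$ and $m_0$. Now
$$\mathcal Af=-\sum Z_k(\phi e_k)+\sum(Z_k\phi)e_k+\chi\mathcal A\phi+2\sum(Z_k\phi)Z_k\chi .$$
First write $(Z_k\phi)Z_k\chi=Z_k(\chi Z_k\phi)-\chi Z_k^2\phi$. Then (8) shows that $Z\chi$ is a Radon measure. Knowing this, we may instead put the whole last sum into $m_0$. Then (8) gives $|Z\chi|(O)\le C\int\phi\,d|e|$. As $\phi$ is arbitrary, regularity of Radon measures gives the claim. ∎

**Proposition 5.** *Condition (D) holds on every open set where the coefficients are smooth and the Lie algebra in (C) has constant rank.*

*Proof.* Put
$$X_{m+1}=\partial_\xi,\qquad X_0=\partial_t+F_\xi\cdot\nabla_x-c\,\partial_\xi-\sum_{k\le m}(\operatorname{div}_x\sigma_k)X_k .$$
Equation (5) reads

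$$X_0\chi=\sum_{k\le m}X_k(X_k\chi)+X_{m+1}q.\tag{9}$$

The fields $X_0,\dots,X_{m+1}$ generate the same involutive distribution as the fields in (C). By Frobenius' theorem it has, locally, a complete set of first integrals $y'$. Since $X_0t=1$ and $X_0y'=0$, we can complete $(t,y')$ to coordinates $(t,y,y')$ on a neighbourhood $U$ of any given point. The fields $X_k$ with $k\ge1$ and all brackets annihilate $t$ and $y'$. Hence they span exactly the $y$-directions. Fix $U'\Subset U$.

By (9),
$$X_0\chi-\sum_{k=1}^{m+1}X_k^2\chi=X_{m+1}(q+\nu).$$
So Lemma 4 shows that $X\chi$ is a Radon measure. With the densities of Section 2, define the $\mathbb R^{m+1}$-valued functions
$$\mathbf n=(v,-\gamma),\qquad\mathbf j=(v,\theta).$$
Thus $X_k\chi=\mathbf n_k\mu$ for $1\le k\le m+1$, and (9) says that $X_0\chi=\sum X_k(\mathbf j_k\mu)$.

Let $G$ be any constant symmetric positive definite matrix. Then
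$$X_0\chi-\sum_{k,l\ge1}G_{kl}X_kX_l\chi=\sum_{k\ge1}X_k\big((\mathbf j-G\mathbf n)_k\,\mu\big).$$
Lemma 4 with $Z_0=X_0$ and $Z_k=\sum_l(G^{1/2})_{kl}X_l$ gives a constant $C_G$ such that

$$|\mathbf n|\le C_G|\mathbf j-G\mathbf n|\qquad\mu\text{-a.e. in }U'.\tag{10}$$

Countably many of the balls $\{G':\|G'-G\|<1/(2C_G)\}$ cover the cone of positive definite matrices. Consider a point where (10) holds for all their centres, and suppose that $\mathbf j\cdot\mathbf n>0$ there. The matrix
$$G'=I-\frac{\mathbf n\otimes\mathbf n}{|\mathbf n|^2}+\frac{\mathbf j\otimes\mathbf j}{\mathbf j\cdot\mathbf n}$$
is positive definite, and $G'\mathbf n=\mathbf j$. For the centre $G$ of a ball containing $G'$, inequality (10) gives $|\mathbf n|\le|\mathbf n|/2$. This contradicts $\mathbf n\ne0$.

Hence $|v|^2-\theta\gamma=\mathbf j\cdot\mathbf n\le0$ holds $\mu$-a.e., which is (6). ∎

**Case (C).** Proposition 5 gives (D) on $\{\xi\notin N,\ a\ne0\}$. The function $f=\sum|\sigma_k|^2$ satisfies $|X_kf|\le Cf$ locally. So Lemma 3 gives (D) on $\{\xi\notin N\}$. Lemma 3 with $f=\min(1,\operatorname{dist}(\xi,N))$ then gives (D) everywhere.

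**Case (B).** Work in a connected analytic chart in $\{\xi\notin N\}$, and let $r$ be the maximal rank of the Lie algebra there. At a given point, consider the ideal of analytic germs generated by the components of all $Z_1\wedge\dots\wedge Z_r$, with the $Z_i$ in the algebra. It is nonzero by the identity theorem. The ring of germs is Noetherian, so finitely many such components $f_1,\dots,f_J$ generate the ideal.

The ideal is stable under $X_k$. Indeed, differentiating the components of $Z_1\wedge\dots\wedge Z_r$ along $X_k$ gives the components of
$$\sum_iZ_1\wedge\dots\wedge[X_k,Z_i]\wedge\dots\wedge Z_r,$$
plus analytic multiples of the original components.

Thus $f=\sum f_j^2$ satisfies $|X_kf|\le Cf$ near the point. Its zero set has measure zero, and the rank equals $r$ on $\{f>0\}$. Proposition 5 and Lemma 3 give (D) on $\{\xi\notin N\}$. We remove $N$ as in case (C). ∎

## 4. Proof of Theorem 1 in case (A)

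Here the coefficients are only measurable in $\xi$, so brackets are not available. Instead we average the equation over short $\xi$-intervals and lift the averaged equations to a compact family of constant-coefficient systems.

### 4.1 A rigidity lemma

Let $Q=(-1,1)^{2n+1}$, with coordinates $y=(s_0,\dots,s_n,r)$, where $r\in\mathbb R^n$. Fix $0\le\omega\in C_c^\infty(Q)$ with $\int\omega=1$. Let $\Gamma$ be the set of operators $1,\partial_{r_j},\partial_{r_j}\partial_{r_l},\partial_{s_j}$, and put $\|\varphi\|_\Gamma=\max_{D\in\Gamma}\|D\varphi\|_\infty$.

Call a tuple $\alpha=(\alpha_0,\dots,\alpha_n)$ of symmetric $n\times n$ matrices *admissible* if $\alpha_0=\mathrm{Id}$ and $0\le\alpha_i\le\mathrm{Id}$. Define
$$P_i=\partial_{s_i}-\alpha_i:\nabla_r^2,\qquad\delta_\alpha(f)=\max_i\sup\big\{\langle P_if,\varphi\rangle:\varphi\in C_c^\infty(Q),\ \|\varphi\|_\Gamma\le1\big\}.$$

**Lemma 6.** *There is $\delta_0=\delta_0(n)>0$ such that $\delta_\alpha(f)\ge\delta_0$ for every admissible $\alpha$ and every measurable $f:Q\to\{0,1\}$ with $\frac14\le\int f\omega\le\frac34$.*

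The compactness argument below is modelled on those of Allard [Al] and De Philippis–Rindler [DR].

*Proof.* Suppose not. Passing to a subsequence, we find admissible $\alpha^j\to\alpha$ and functions $f_j$ as above with $f_j\rightharpoonup f$ weakly-$*$ and $\delta_{\alpha^j}(f_j)\to0$. Then also $\delta_\alpha(f_j)\to0$. Let the $P_i$ correspond to $\alpha$, so that $P_if=0$ for all $i$.

The symbols $p_i(\hat s,\hat r)$ of the $P_i$ are homogeneous of degree two under $(\hat s,\hat r)\mapsto(\lambda^2\hat s,\lambda\hat r)$, and
$$\sum|p_i|^2\ge|\hat s|^2+|\hat r|^4 .$$
So $\sum P_i^*P_i$ is semi-elliptic, hence hypoelliptic, and $f$ is smooth.

We claim that $f_j\to f$ locally in measure. Let $\zeta\in C_c^\infty(Q)$ and $g_j=\zeta(f_j-f)$. The Hahn–Banach and Riesz theorems, together with Leibniz' rule, give
$$P_ig_j=\sum_{D\in\Gamma}D\mu^j_{i,D}+h_i^j+\operatorname{div}_rH_i^j .$$
Here the measures $\mu_{i,D}^j$ tend to zero in total variation. The functions $h_i^j,H_i^j$ are $f_j-f$ times fixed test functions. With $\Delta=1+\sum|p_i|^2$ we have
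$$\hat g_j=\frac{\hat g_j}{\Delta}+\sum_i\frac{\bar p_i}{\Delta}\,\widehat{P_ig_j}.$$

The multipliers $1/\Delta$, $\bar p_i/\Delta$ and $\bar p_i\hat r/\Delta$ are bounded and vanish at infinity. The functions $g_j,h_i^j,H_i^j$ tend weakly to zero in $L^2$ and have a common compact support. So their contributions to $g_j$ tend to zero in $L^2$.

The multiplier $\mathfrak m$ acting on $\mu_{i,D}^j$ is $\bar p_i/\Delta$ times the symbol of $D$. It satisfies
$$|\partial_{\hat s}^\beta\partial_{\hat r}^{\beta'}\mathfrak m|\le C_{\beta,\beta'}\big(|\hat s|^{1/2}+|\hat r|\big)^{-2|\beta|-|\beta'|}.$$
By the parabolic Mikhlin–Hörmander theorem [FR, Ri], such multipliers are of weak type $(1,1)$. Mollifying the measures and using Fatou's lemma, we see that their total contribution tends to zero in $L^{1,\infty}$. This proves the claim.

So $f$ takes values in $\{0,1\}$. Being continuous, it is constant. This contradicts $\frac14\le\int f\omega\le\frac34$. ∎

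### 4.2 The estimate for indicator functions

**Proposition 7.** *Let $\Omega\subset\mathbb R^n$ be open and let $\Lambda$ be a bounded open interval. Let $b,\sigma_1,\dots,\sigma_m\in L^\infty(\Lambda;\mathbb R^n)$ and $X_k=\sigma_k(\xi)\cdot\nabla_z$. Let $\chi:\Omega\times\Lambda\to\{0,1\}$ be measurable, with $\partial_\xi\chi$ a Radon measure, and suppose that*

$$b\cdot\nabla_z\chi-\sum X_k^2\chi=\partial_\xi q+\sum X_ke_k.\tag{11}$$

*Assume that:*

- *$q=q_\xi\,d\xi$, where the Radon measures $q_\xi\ge0$ on $\Omega$ are weakly-$*$ continuous in $\xi$;*
- *$e=e_\xi\,d\xi$, where $\xi\mapsto|e_\xi|(K)$ belongs to $L^2(\Lambda)$ for each compact $K\subset\Omega$.*

*Then $X\chi$ is a Radon measure, and for every $\lambda>0$,*

$$|X\chi|\le C\big(\lambda q+\lambda^{-1}|\partial_\xi\chi|+|e|\big),\qquad C=C(n,m).\tag{12}$$

*Proof.* Fix an open $O\Subset\Omega$, a compact neighbourhood $K\subset\Omega$ of $\overline O$, and a compact interval $H\subset\Lambda$. Divide $H$ into intervals $I$ of equal small length $h$, and put $\tau=\lambda^2h$.

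*Step 1: directions adapted to $I$.* For a closed interval $J\subset I$, put $b_J=\int_Jb$. These vectors form a compact set. Choose among them a basis of their span with maximal volume, and pad the list with degenerate intervals. By Cramer's rule we obtain $J_1,\dots,J_n\subset I$ such that

$$\text{every }b_J\text{ equals }\sum_{j=1}^nc_jb_{J_j}\text{ for some }|c_j|\le1.\tag{13}$$

Put $J_0=I$ and write $J_i=[k_i,l_i]$.

Let $a=\sum\sigma_k\otimes\sigma_k$ and $R=(\tau\int_Ia)^{1/2}$. For a.e. $\xi\in I$, the vector $\sigma_k(\xi)$ is orthogonal to $\ker R$. So $\sigma_k=R\rho_k$ for a unique $\rho_k(\xi)\in\operatorname{ran}R$. The matrix $\tau\int_I\sum\rho_k\otimes\rho_k$ is the orthogonal projection onto $\operatorname{ran}R$. Hence, with $|\rho|^2=\sum|\rho_k|^2$,

$$\tau\int_I|\rho|^2\le n.\tag{14}$$

Set $\alpha_0=\mathrm{Id}$, and $\alpha_i=\tau\int_{J_i}\sum\rho_k\otimes\rho_k$ for $i\ge1$. Then $\alpha$ is admissible, and $R\alpha_iR=\tau\int_{J_i}a$ for $0\le i\le n$. Write $T_i=\tau b_{J_i}\cdot\nabla_z$ and $W=R\nabla_z$.

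*Step 2: the averaged equations.* For a.e. $z$, the function $\chi(z,\cdot)$ has a finite number $\mathsf n_I(z)$ of jumps in the interior of $I$, and
$$\sum_I\int_K\mathsf n_I\,dz\le|\partial_\xi\chi|(K\times H).$$
Let $\chi_I(z)\in\{0,1\}$ be a Borel version of its right limit at the left endpoint of $I$. On $I$, the function $\chi(z,\cdot)-\chi_I(z)$ is, up to sign, the indicator of at most $\mathsf n_I(z)$ intervals. By (13),
$$\tau\int_{J_i}b\,(\chi-\chi_I)\,d\xi=\sum_{j=1}^ng_{ij}(z)\,\tau b_{J_j},\qquad|g_{ij}|\le\mathsf n_I .$$
By (14), the matrix $G_i=\tau\int_{J_i}(\chi-\chi_I)\sum\rho_k\otimes\rho_k\,d\xi$ satisfies $|G_i|\le n\,\mathsf n_I$.

Integrate (11) over $J_i$ and multiply by $\tau$. This gives

$$\begin{aligned}(T_i-\alpha_i:W\otimes W)\chi_I={}&\tau(q_{l_i}-q_{k_i})+W\cdot\Big(\tau\int_{J_i}\sum_k\rho_ke_{k,\xi}\,d\xi\Big)\\&-\sum_jT_jg_{ij}+(W\otimes W):G_i .\end{aligned}\tag{15}$$

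Each term on the right is one of the operators $1,W_j,W_jW_l,T_j$ applied to a measure dominated by $C\mathsf m_I$, where
$$\mathsf m_I=\tau\sum_{i=0}^n(q_{k_i}+q_{l_i})+\mathsf n_I\,dz+\tau\int_I|\rho|\,|e_\xi|\,d\xi .$$

*Step 3: lifting.* Define the linear map
$$\pi(s,r)=\tau\sum_{i=0}^ns_ib_{J_i}+Rr .$$
For fixed $\lambda$ we have $|\pi|=O(h)$ on $Q$. So $O+\pi(Q)\subset K$ when $h$ is small. For $z\in O$, put $f_z(y)=\chi_I(z+\pi y)$.

Consider the convolution operator $A_\varphi f(z)=\int f(z+\pi y)\varphi(y)\,dy$. For $\varphi\in C_c^\infty(Q)$ it satisfies
$$A_\varphi T_j=-A_{\partial_{s_j}\varphi},\qquad A_\varphi W_j=-A_{\partial_{r_j}\varphi}.$$
Applying $A_\varphi$ to (15) therefore gives
$$|\langle P_if_z,\varphi\rangle|\,dz\le C\|\varphi\|_\Gamma\,A_{\mathbf 1_Q}\mathsf m_I$$
as measures on $O$. Take the supremum over $i$ and over a countable dense set of $\varphi$. We obtain
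$$\int_O\delta_\alpha(f_z)\,dz\le C\mathsf m_I(K).$$
By Lemma 6, the function $S_I(z)=A_\omega\chi_I(z)=\int f_z\omega$ satisfies

$$\big|\{z\in O:\tfrac14\le S_I(z)\le\tfrac34\}\big|\le C\mathsf m_I(K).\tag{16}$$

We also have $|WS_I|\le C$. Let $\bar\sigma_k=R\bar\rho_k$, where the bar denotes the mean over $I$. By (14), $|\bar\rho_k|\le\sqrt n/(\lambda h)$. Together with (16) this yields

$$h\int_O|\bar\sigma_k\cdot\nabla_z\Phi(S_I)|\,dz\le C\lambda^{-1}\mathsf m_I(K).\tag{17}$$

*Step 4: the limit $h\to0$.* The functions $\sum_I\mathbf 1_I\chi_I$ converge to $\chi$ in $L^1(K\times H)$, with error at most $h|\partial_\xi\chi|(K\times H)$. Each $S_I$ averages translates of $\chi_I$ by vectors of size $O(h)$. Continuity of translations therefore gives $\sum_I\mathbf 1_I\Phi(S_I)\to\chi$ in $L^1(O\times H)$. The piecewise means $\bar\sigma_k$ converge boundedly a.e. to $\sigma_k$. Hence
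$$\sum_I\mathbf 1_I\,\bar\sigma_k\cdot\nabla_z\Phi(S_I)\to X_k\chi$$
in distributions.

Now sum (17) over $I$, and let $\zeta\in C_c(\Omega)$ satisfy $\zeta\ge\mathbf 1_K$. The $q$-terms of $\sum_I\mathsf m_I(K)$ are bounded by $\lambda^2$ times $2n+2$ Riemann sums of the continuous function $\xi\mapsto\int\zeta\,dq_\xi$. For the $e$-terms, put $E(\xi)=|e_\xi|(K)$. By (14),
$$\sum_I\tau\int_I|\rho|E\le\lambda\sqrt n\sum_Ih\Big(\frac1h\int_IE^2\Big)^{1/2}\longrightarrow\lambda\sqrt n\int_HE,$$
because $E^2\in L^1$. Lower semicontinuity of total variation gives
$$|X\chi|(O\times\operatorname{int}H)\le C\int_{\Omega\times H}\zeta\,d\big(\lambda q+\lambda^{-1}|\partial_\xi\chi|+|e|\big).$$
By exhaustion, (12) holds when both sides are evaluated on any open box. Differentiation of measures gives (12). ∎

### 4.3 Conclusion of case (A)

Take $n=d+1$, $z=(t,x)$ and $b=(1,F')$, and regard $\sigma_k$ as $(0,\sigma_k)$. Work locally, with bounded $\xi$. Equation (5) is (11) with $e=0$, and $q_\xi$ is weakly-$*$ continuous by (4). So $X\chi$ is a Radon measure, and
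$$|X\chi|\le C(\lambda q+\lambda^{-1}\nu)\qquad\text{for all }\lambda>0 .$$

Letting $\lambda\to\infty$ on $q$-null sets shows that $X\chi\ll q$. Hence $X\chi=(X\chi)_\xi\,d\xi$. For compact $K$, let $\nu_K\in L^1(\mathbb R)$ be the density of the absolutely continuous part of $\nu(K\times\cdot)$. Optimizing over rational $\lambda$ gives

$$|(X\chi)_\xi|(K)\le2C\big(q_\xi(K)\,\nu_K(\xi)\big)^{1/2}\in L^2(d\xi).\tag{18}$$

Now fix $p\in\mathbb R^m$ and $\kappa<1$, and put $Y_p=\partial_\xi+p\cdot X$. Rewrite the equation as
$$b\cdot\nabla_z\chi-(1-\kappa)\sum X_k^2\chi=Y_pq+\sum X_k\big(\kappa X_k\chi-p_kq\big).$$

Let $\Sigma$ be a primitive of $\sum p_k\sigma_k$. Pull back by the shear $(z,\xi)\mapsto(z+\Sigma(\xi),\xi)$, which is bi-Lipschitz and measure-preserving. It leaves $\nabla_z$ unchanged and turns $Y_p$ into $\partial_\xi$. This is legitimate because all measures in the equation have absolutely continuous $\xi$-marginals, so test functions may be merely Lipschitz in $\xi$.

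After division by $1-\kappa$, the sheared equation satisfies the hypotheses of Proposition 7 locally. Indeed, $Y_p\chi=p\cdot X\chi-\nu$ is a Radon measure, the translated $q_\xi$ remain weakly-$*$ continuous, and (18) gives the $L^2$ condition. Shearing back and passing to densities, we obtain

$$|v|\le C\Big(\frac{\lambda\theta+|\kappa v-\theta p|}{1-\kappa}+\frac{|p\cdot v-\gamma|}{\lambda}\Big)\qquad\mu\text{-a.e.}\tag{19}$$

Outside a single null set, (19) holds for all rational $(p,\kappa,\lambda)$. By continuity it then holds for all $p\in\mathbb R^m$, $\kappa<1$ and $\lambda>0$.

Suppose that $|v|^2>\theta\gamma$ at such a point. Choose
$$p=\frac{\gamma v}{|v|^2},\qquad\kappa=\frac{\theta\gamma}{|v|^2}<1 .$$
Then $p\cdot v=\gamma$ and $\kappa v=\theta p$. Letting $\lambda\to0$ in (19) gives $v=0$, a contradiction. So (6) holds, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

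Write $z=(t,x)$. Call a measurable $\chi:M_T\times\mathbb R\to[0,1]$ a *generalized solution* if, for some $R>0$:

- it is nonincreasing in $\xi$, equal to $1$ for $\xi<-R$ and to $0$ for $\xi>R$;
- it satisfies (5) and (D), with $\nu=-\partial_\xi\chi$ and a Radon measure $q\ge0$ supported in $\{|\xi|\le R\}$.

Then $\nu=\nu_z(d\xi)\,dz$, where the $\nu_z$ are probability measures.

**Proposition 8.** *Any two generalized solutions $\chi,\tilde\chi$ satisfy*
$$\int\chi(1-\tilde\chi)\,\mathcal T\phi\,d\xi\,dz\ge0\qquad\text{for }0\le\phi\in C_c^\infty(M_T).$$

*Proof.* By a partition of unity we may assume that $\phi$ is supported in one chart. Replacing $x_1$ by $\int\sqrt{\det g}\,dx_1$, we may also assume that the volume is $dx$. The divergence is then the Euclidean one.

Let $\rho_\varepsilon$ and $\vartheta_\delta$ be even, nonnegative standard mollifiers in $z$ and $\xi$. Set
$$f=\chi(z,\xi),\qquad g=1-\tilde\chi(z',\xi'),\qquad\Psi=\phi(z)\rho_\varepsilon(z-z'),\qquad K=\Psi\,\vartheta_\delta(\xi-\xi').$$
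Primes on coefficients and operators refer to the variables $(z',\xi')$. Put $D_k=\operatorname{div}_x(\sigma_k\,\cdot\,)$.

The constant $1$ satisfies (5) with zero right side. So the equations for $f$ and $g$ give
$$\int fg\,(\mathcal T+\mathcal T'-c\,\partial_\xi-c'\partial_{\xi'})K=\int K\,d(q\otimes\tilde\nu+\nu\otimes\tilde q).$$
By (6) for both solutions,
$$q\otimes\tilde\nu+\nu\otimes\tilde q\ge2\sum X_k\chi\otimes X_k'\tilde\chi .$$
Hence

$$\int fg\,\Big(\mathcal T+\mathcal T'+2\sum D_kD_k'-c\,\partial_\xi-c'\partial_{\xi'}\Big)K\ge0.\tag{20}$$

We let $\delta\to0$ and then $\varepsilon\to0$. Except in the terms containing $c$ or $c'$, the first limit simply sets $\xi'=\xi$. The time derivatives converge to $\int\chi(1-\tilde\chi)\partial_t\phi$.

*Second-order terms.* Write $\sigma=\sigma_k$, $s=\operatorname{div}_x\sigma$ and $\beta=\operatorname{div}_x(\sigma\otimes\sigma)$. The contribution of the index $k$ to $(L+L'+2\sum D_kD_k')\Psi$ is
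$$\begin{aligned}&\phi\,(\sigma-\sigma')^{\otimes2}:\nabla_x^2\rho_\varepsilon\\&\quad+\big[2(X_k\phi)(\sigma-\sigma')+\phi\,(\beta-\beta'+2s'\sigma-2s\sigma')\big]\cdot\nabla_x\rho_\varepsilon+O(\rho_\varepsilon).\end{aligned}$$
By (H), this is bounded by $C\varepsilon^{-d-1}\mathbf 1_{\{|z-z'|\le\varepsilon\}}$. We may therefore replace $g(z',\xi)$ by $g(z,\xi)$ with error $o(1)$. The terms containing $L'$ or $D_k'$ are divergences in $x'$, so they then integrate to zero. The limit is $\int\chi(1-\tilde\chi)L\phi$.

*Flux terms.* Let $\bar f,\bar g$ be the means of the one-sided limits in $\xi$. By the $BV$ product rule,
$$\varpi_{z,z'}:=\partial_\xi\big(f(z,\xi)g(z',\xi)\big)=\bar f\,\tilde\nu_{z'}-\bar g\,\nu_z .$$
This measure has total variation at most $2$. Since $c$ is continuous and $\vartheta_\delta$ is even,
$$\begin{aligned}\lim_{\delta\to0}\iint fg\,(c\,\partial_\xi+c'\partial_{\xi'})\vartheta_\delta\,d\xi\,d\xi'&=\int c\bar f\,d\tilde\nu_{z'}-\int c'\bar g\,d\nu_z\\&=\int c\,d\varpi_{z,z'}+o(1).\end{aligned}$$
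The expressions under the limit are uniformly bounded. The $o(1)$ is uniform for $|z-z'|\le\varepsilon$ as $\varepsilon\to0$.

Integrate the $F_\xi$-terms by parts in $\xi$. Up to $o(1)$, the flux terms in (20) become
$$-\iiint\Big[\rho_\varepsilon F\cdot\nabla\phi+\phi\big((F(x,\xi)-F(x',\xi))\cdot\nabla_x\rho_\varepsilon+c\rho_\varepsilon\big)\Big]\,d\varpi_{z,z'}\,dz\,dz' .$$
Substitute $z'=z-\varepsilon y$, with $y=(y_t,y_x)$. The rescaled bracket converges uniformly to the continuous function
$$\rho F\cdot\nabla\phi+\phi\big((\nabla_xF\,y_x)\cdot\nabla_{y_x}\rho+c\rho\big).$$
Its integral in $y$ is $F\cdot\nabla\phi+\phi(-c+c)=F\cdot\nabla\phi$.

The measures $\varpi_{z,z-\varepsilon y}\,dz\,dy$ are locally bounded. They converge in distributions, hence weakly-$*$, to $\varpi_{z,z}\,dz\,dy$. So the flux terms converge to
$$-\iint F\cdot\nabla\phi\,d\varpi_{z,z}\,dz=\int\chi(1-\tilde\chi)F_\xi\cdot\nabla\phi .$$
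Adding the three limits proves the proposition. ∎

**Proof of (a).** If $M$ is compact, take $\phi=\phi(t)$ in Proposition 8. Then $t\mapsto\iint\chi(1-\tilde\chi)\,d\xi\,dx$ is essentially nonincreasing. For entropy solutions this quantity is $\int_M(u-v)^+$.

On $\mathbb R^d$ in case (A), use the weight $\Theta=\exp(-\sqrt{1+|\varepsilon x|^2})$ with $0<\varepsilon\le1$. For bounded $\xi$ it satisfies $|\mathcal T\Theta|\le C\varepsilon\Theta$. Gronwall's lemma gives
$$\int(u(t)-v(t))^+\Theta\le e^{C\varepsilon t}\int(u_0-v_0)^+\Theta .$$
Now let $\varepsilon\to0$. ∎

**Proof of (b).** *Necessity.* Let $u_0\equiv\ell\in\{0,1\}$ and $0\le\phi\in C^\infty(M)$. By (3) and the initial condition,
$$\operatorname*{ess\,lim}_{t\downarrow0}\frac1t\int_M(u(t)-\ell)\phi=-\int_Mc(x,\ell)\phi .$$
If $0\le u\le1$, this gives (2).

*Sufficiency.* Mollify in charts to obtain smooth $F^j,\sigma_k^j$ with the following properties on $M\times[-1,2]$:

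- $c^j=\operatorname{div}_xF^j$ converges uniformly to $c$;
- $F^j_\xi,\sigma_k^j,\nabla_x\sigma_k^j$ converge boundedly a.e. to $F_\xi,\sigma_k,\nabla_x\sigma_k$.

Take smooth $u_0^j:M\to[0,1]$ converging to $u_0$ in $L^1$. Let $\eta_j=1/j+\sup_{M\times[0,1]}|c^j-c|$, and consider
$$\partial_tu_j+\operatorname{div}F^j(x,u_j)=\operatorname{div}(a^j(x,u_j)\nabla u_j)+\eta_j\Delta_gu_j+\eta_j(1-2u_j),\qquad u_j(0)=u_0^j .$$
By (2), the constant $0$ is a subsolution and the constant $1$ is a supersolution. The classical theory of uniformly parabolic quasilinear equations [LSU, Ch. V] gives a global smooth solution with $0\le u_j\le1$.

Put $\chi_j=\mathbf 1_{\{\xi<u_j\}}$, $\nu_j=\delta(\xi-u_j)$ and $w_j=(\sigma_k^j(x,u_j)\cdot\nabla u_j)_k$, and let
$$q_j=(|w_j|^2+\eta_j|\nabla u_j|^2)\,\nu_j .$$
Condition (D) holds for these quantities because $X^j\chi_j=w_j\nu_j$. The ordinary chain rule gives
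$$\int\chi_j(\mathcal T^j+\eta_j\Delta_g-c^j\partial_\xi)\varphi=\int\partial_\xi\varphi\,dq_j-\eta_j\int(1-2\xi)\varphi\,d\nu_j .$$

Note that $\int_MF^j(x,u_j)\cdot\nabla u_j=-\int_M\int_0^{u_j}c^j\,d\xi$. Testing the equation with $u_j$ and with $\phi\in C^\infty(M)$ therefore yields

$$\begin{gathered}\int_Mu_j(t)^2+2q_j\big((0,t)\times M\times\mathbb R\big)\le\int_M(u_0^j)^2+Ct,\\\Big|\int_M(u_j(t)-u_0^j)\phi\Big|\le C_\phi t .\end{gathered}\tag{21}$$

Along a subsequence, $\chi_j$ and $q_j$ converge weakly-$*$. Both (5) and (D) are linear in $(\chi,q)$, so the limit $\chi$ is a generalized solution. Its measures $\nu_z$ are supported in $[0,1]$.

By (21), as $t\downarrow0$ outside a null set, we have $\int\xi\,d\nu_{t,\cdot}\rightharpoonup u_0$ in $L^2(M)$ and $\limsup\int_M\int\xi^2\,d\nu_{t,x}\le\int_Mu_0^2$. Hence $\int_M\int|\xi-u_0|^2\,d\nu_{t,x}\to0$, and so
$$\iint|\chi(t)-\mathbf 1_{\{\xi<u_0\}}|\,d\xi\,dx=\int_M\int|\xi-u_0|\,d\nu_{t,x}\to0 .$$

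Proposition 8 with $\tilde\chi=\chi$ and $\phi=\phi(t)$ now gives $\chi(1-\chi)=0$. Thus $\chi=\mathbf 1_{\{\xi<u\}}$ for some $u:M_T\to[0,1]$. By Section 2, $u$ is an entropy solution with datum $u_0$. ∎
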